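# Global convergence and near-optimality of IRKA for symmetric systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The iterative rational Krylov algorithm (IRKA) is the standard method for $\mathcal H_2$ model reduction. It was known to converge only locally, and only for symmetric single-input single-output (SISO) systems. We prove that the unmodified algorithm converges from every symmetric initialization for every stable symmetric system, including multi-input and bilinear systems. The error never increases. For SISO systems whose state matrix has condition number $\kappa$, the limiting error is at most $\sqrt\kappa$ times the global optimum, and this factor is sharp up to a constant. We also prove error bounds after finitely many steps, and generic convergence to a local minimizer. The starting point is the interpretation of IRKA as Riemannian gradient descent, due to Mlinarić, Beattie, Drmač and Gugercin.

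## 1. The problem and previous results

IRKA [1] and its bilinear extension B-IRKA [2] are fixed-point iterations. For nonsymmetric systems, even the global minimizer can repel IRKA [1, §5.4]. The natural class for a convergence theory is that of state-space symmetric systems, which includes RC circuits and diffusion equations with collocated inputs and outputs. To my knowledge, the best previous results are as follows.

* **Convergence.** Flagg, Beattie and Gugercin [3], building on [4], proved that nondegenerate local minimizers are *locally* attracting for symmetric *SISO* systems. In [5, §3.1], the limit behaviour of IRKA is called an open problem, with this local theorem as the known case. The symmetric case is still cited as the only one with a proof [6]. Methods with guaranteed descent modify the algorithm, using trust regions [7] or line search [8].
* **Energy estimates.** Benner and Breiten [9] and Breiten and Ringh [10] bounded the $\mathcal H_2$ error of a symmetric Galerkin model by an energy-norm error for the Lyapunov equation. For reduced order one, [10] identifies B-IRKA with an alternating minimization.
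* **Quality of stationary points.** Symmetric SISO transfer functions are Markov functions. For these, the stationary point is unique under a restriction on the support [11], and error estimates are known asymptotically as the degree tends to infinity [12].

We settle the global convergence question for symmetric systems, and bound the error of every SISO limit at every order.

We use the key idea of [8]: the error after an IRKA step is orthogonal to the tangent space at the previous iterate. Thus IRKA takes a Riemannian gradient step with step size one. We combine this with a positivity property of Galerkin models to show that the step always gives sufficient decrease.

## 2. Results

Consider the system
$$\dot x=-Ax+\sum_{j=1}^m N_jxu_j+Bu,\qquad y=B^Tx,$$
where $A=A^T\succ0$ and $N_j=N_j^T$ are real $n\times n$ matrices and $B\in\mathbb R^{n\times m}$. Assume that for some $\rho<1$,
$$\Big|\sum_j\langle X,N_jXN_j\rangle_F\Big|\le\rho\,\langle X,AX+XA\rangle_F\qquad\text{for all }X\in\mathbb R^{n\times n}.\tag{1}$$
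This is the usual spectral-radius condition for bilinear systems, as in [10]. It holds automatically for linear systems, where $N_j=0$.

Let $H$ denote the system as an element of the Hilbert space $\mathcal H_2$, recalled in Section 3. Unmarked norms and inner products are those of $\mathcal H_2$.

Let $\mathrm{St}=\{V\in\mathbb R^{n\times r}:V^TV=I\}$. For $V\in\mathrm{St}$, let $H_V$ be the Galerkin model with matrices
$$A_V=V^TAV,\qquad N_{j,V}=V^TN_jV,\qquad B_V=V^TB.$$
Let $X_V$ be the solution of
$$\mathcal L_V(X):=AX+XA_V-\sum_jN_jXN_{j,V}=BB_V^T.$$

An initialization is *symmetric* if the left and right projection spaces coincide. They then coincide at every step, and (B-)IRKA reads
$$V_{k+1}\in\mathrm{St},\qquad \operatorname{ran}V_{k+1}\supseteq\operatorname{ran}X_{V_k}.\tag{2}$$
If $X_{V_k}$ is rank deficient, any completion is allowed. In the linear case, diagonalizing $A_V$ turns the columns of $X_V$ into the usual vectors $(A+\sigma_iI)^{-1}Bb_i$. The eigenvalues $\sigma_i$ of $A_V$ are the *shifts*.

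Let $T_V\subset\mathcal H_2$ be the space of first-order variations of $H_V$ under arbitrary, not necessarily symmetric, perturbations of its realization. The first-order optimality conditions say that $H-H_V\perp T_V$. Put
$$H_k=H_{V_k},\qquad E_k=\|H-H_k\|,\qquad g_k=\|\operatorname{Proj}_{T_{V_k}}(H-H_k)\|.$$
At a minimal realization, $g_k$ is the norm of the Riemannian gradient of half the squared error.

**Theorem 1 (global convergence).** Every sequence satisfying (2) has the following properties.

(a) $E_k^2-E_{k+1}^2\ge\|H_{k+1}-H_k\|^2\ge g_k^2$. Also $E_0\le\|H\|$, so $\min_{k<K}g_k\le\|H\|/\sqrt K$.

(b) $\sum_k\|H_{k+1}-H_k\|<\infty$. Hence $H_k$ converges to a limit $H_*$.

(c) Every accumulation point $V_*$ of $(V_k)$ satisfies
$$H_{V_*}=H_*,\qquad \operatorname{ran}X_{V_*}\subseteq\operatorname{ran}V_*,\qquad H-H_*\perp T_{V_*}.$$
In the linear case, the shifts converge whenever $H_*$ has McMillan degree $r$.

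The remaining results concern minimal linear SISO systems:
$$H(s)=\sum_{l=1}^n\frac{\mu_l}{s+x_l},\qquad \mu_l>0,\quad 0<a=x_1<\dots<x_n=b,\quad 1\le r<n.\tag{3}$$
Put $\kappa=b/a$, and let $\eta_1\ge\eta_2\ge\cdots$ be the Hankel singular values of $H$. Let $\mathcal R_r$ be the set of *all* real, stable, strictly proper rational functions of degree at most $r$. The globally optimal error is
$$\varepsilon_r=\min_{G\in\mathcal R_r}\|H-G\|.$$

The initial shifts may be any $r$ points in the open right half-plane that are closed under conjugation. Such a start is automatically symmetric, and it produces $H_0$. Write $-\sigma^k_1>\dots>-\sigma^k_r$ for the poles of $H_k$, which are real and simple by Lemma 6.

**Theorem 2 (near-optimality).** For (3), the following hold for every choice of initial shifts.

(a) The shifts converge, $H_*$ has degree $r$, and
$$\|H-H_*\|\le\sqrt\kappa\,\varepsilon_r,\qquad \|H-H_*\|_\infty\le2\kappa\,\eta_{r+1}.$$
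Both factors are sharp up to absolute constants.

(b) With $\Delta_k=\sum_i|\log(\sigma_i^{k+1}/\sigma_i^k)|$, we have $E_{k+1}\le e^{2\Delta_k}\sqrt\kappa\,\varepsilon_r$.

(c) $E_k\le\max\big\{2\sqrt\kappa\,\varepsilon_r,\ (1+\tfrac1{8r\kappa})^{-k/2}\|H\|\big\}$.

(d) Suppose the initial shifts are distinct and lie all in $(0,a]$ or all in $[b,\infty)$. Then
$$E_k\le\kappa^{1/2+2r/k}\,\varepsilon_r\qquad(k\ge1).$$
If one run of each of these two kinds gives the same limit, that limit is the unique global minimizer.

Part (b) turns the usual stopping criterion, a small relative change in the shifts, into a guarantee relative to the global optimum.

**Corollary 3.** Let $j\ge\pi^{-2}\log(4\kappa)\log(8\kappa)$ and $r+j<n$. From any start, IRKA of order $r+j$ converges to a model that is at least as accurate as every model in $\mathcal R_r$, in both the $\mathcal H_2$ and the $\mathcal H_\infty$ norm.

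For example, 25 extra states suffice when $\kappa=10^6$.

**Theorem 4 (local minimality).** For every system (3) and almost every start, the Hessian of the squared error at $H_*$ is positive semidefinite. For almost every $(x_l,\mu_l)_{l\le n}$ and almost every start, $H_*$ is a nondegenerate local minimizer and the convergence is geometric.

Here "almost every start" refers to Lebesgue measure on the coefficients of the real polynomial $\prod_i(x+\sigma_i)$.

**Scope.** In the multi-input and bilinear cases we claim only a stationary limit. Theorem 2 fails for multi-input systems. For $H=\operatorname{diag}(1,t)/(s+1)$ and $r=1$, keeping the second channel is a fixed point whose error is at least $1/t$ times the optimum, although $\kappa=1$.

## 3. Proof of Theorem 1

A realization $S'=(A',N'_j,B',C')$, with output $y=C'^Tx$, has Volterra kernels
$$C'^Te^{-A't_0}N'_{j_1}e^{-A't_1}\cdots N'_{j_l}e^{-A't_l}B',\qquad l\ge0.$$
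We regard this family as an element $h(S')$ of the direct sum $\mathcal H_2$ of the corresponding real $L^2$ spaces [13]. For linear systems only $l=0$ occurs, and we recover the usual $\mathcal H_2$ norm.

For two realizations $S'$ and $S''$, put
$$\mathcal DX=A'X+XA''^T,\qquad \Pi X=\sum_jN'_jXN_j''^T.$$
Integrating the kernels term by term gives the standard formula
$$\begin{aligned}\langle h(S'),h(S'')\rangle&=\sum_{l\ge0}\big\langle C'C''^T,(\mathcal D^{-1}\Pi)^l\mathcal D^{-1}(B'B''^T)\big\rangle_F\\&=\big\langle C'C''^T,(\mathcal D-\Pi)^{-1}(B'B''^T)\big\rangle_F,\end{aligned}\tag{4}$$
provided the Neumann series converge.

Substitute $X=UYV^T$ in (1), where each of $U,V$ is either in $\mathrm{St}$ or equal to $I_n$. This shows that $\mathcal D^{-1}\Pi$ has spectral radius at most $\rho$ for every pair formed from $H$ and its Galerkin models. It also shows that $\mathcal L_V$ is self-adjoint and positive definite.

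The series therefore converge geometrically, uniformly on small complex neighbourhoods of these realizations. So (4) holds near them, and $h$ is real analytic there. In particular, $V\mapsto H_V$ is real analytic on $\mathrm{St}$.

**Lemma 5.** Let $U,V\in\mathrm{St}$.

(i) $\langle H-H_U,H_V\rangle\ge0$, with equality if and only if $\operatorname{ran}X_V\subseteq\operatorname{ran}U$.

(ii) If equality holds, then $H-H_U\perp T_V$.

Part (ii) extends the orthogonality relation of [8] to bilinear and nonminimal models. The inequality in (i) is an integrated form of [3, Lemma 3.2]. Its case $U=V$ is the energy estimate of [9, 10].

*Proof.* Put $X=X_V$, and let $Y$ solve
$$A_UY+YA_V-\sum_jN_{j,U}YN_{j,V}=B_UB_V^T.$$
This says that $U^T\mathcal L_V(X-UY)=0$. Hence $UY$ is the orthogonal projection of $X$ onto $\{UZ:Z\in\mathbb R^{r\times r}\}$ for the norm $\|Z\|_{\mathcal L}^2=\langle Z,\mathcal L_VZ\rangle_F$. By (4) and Pythagoras,
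$$\langle H-H_U,H_V\rangle=\|X\|_{\mathcal L}^2-\|UY\|_{\mathcal L}^2=\|X-UY\|_{\mathcal L}^2.$$
This proves (i).

For (ii), let $\dot h\in T_V$ come from a perturbation $(\dot A,\dot N_j,\dot B,\dot C)$ of the realization of $H_V$. Differentiating (4) and using the self-adjointness of $\mathcal L_V$ gives
$$\langle H,\dot h\rangle=\Big\langle X,\ B\dot C^T+B\dot B^T-X\dot A^T+\sum_jN_jX\dot N_j^T\Big\rangle_F.$$
The right side depends on $H$ only through $X^TB$, $X^TX$ and $X^TN_jX$. The same formula gives $\langle H_U,\dot h\rangle$ in terms of $Y^TB_U$, $Y^TY$ and $Y^TN_{j,U}Y$. When $X=UY$, the two lists coincide. ∎

*Proof of Theorem 1.* Define $\delta(V)=\langle H-H_V,H_V\rangle$. It is nonnegative by Lemma 5(i).

(a) By (2) and Lemma 5(i), $\langle H-H_{k+1},H_k\rangle=0$. Expanding the squared norm of $H-H_k=(H-H_{k+1})+(H_{k+1}-H_k)$ therefore gives
$$\boxed{E_k^2-E_{k+1}^2=\|H_{k+1}-H_k\|^2+2\delta(V_{k+1}).}\tag{5}$$
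By Lemma 5(ii), $H-H_k$ and $H_{k+1}-H_k$ have the same projection onto $T_{V_k}$. Hence $g_k\le\|H_{k+1}-H_k\|$. Finally,
$$E_0^2=\|H\|^2-\|H_0\|^2-2\delta(V_0)\le\|H\|^2.$$
Summing (5) gives $\sum_k g_k^2\le\|H\|^2$.

(b) We adapt the Łojasiewicz argument of [14]. We apply the gradient inequality on $\mathrm{St}$ but measure steps in $\mathcal H_2$, which avoids any rank assumption.

The function $f(V)=\|H-H_V\|^2$ is real analytic on the compact manifold $\mathrm{St}$. The derivative of $V\mapsto H_V$ is uniformly bounded and takes values in $T_V$. Thus
$$\|\nabla f(V_k)\|\le C_1g_k\le C_1\|H_{k+1}-H_k\|.$$

Let $f_*=\lim f(V_k)$ and $t_k=f(V_k)-f_*$. If some $t_k=0$, then (5) shows that the models are constant from that index on. So assume that all $t_k>0$.

Łojasiewicz's inequality states that near each point of the level set $f^{-1}(f_*)$,
$$|f-f_*|^\alpha\le C_2\|\nabla f\|$$
for some $\alpha\in(0,1)$ and $C_2>0$. By compactness, one pair $(\alpha,C_2)$ works wherever $|f-f_*|$ is sufficiently small. Hence $t_k^\alpha\le C_1C_2\|H_{k+1}-H_k\|$ for large $k$. Concavity and (5) now give
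$$t_k^{1-\alpha}-t_{k+1}^{1-\alpha}\ge(1-\alpha)\frac{t_k-t_{k+1}}{t_k^\alpha}\ge\frac{1-\alpha}{C_1C_2}\|H_{k+1}-H_k\|.$$
The left side telescopes, which proves (b).

(c) By (5), $\delta(V_k)\to0$. Continuity gives $H_{V_*}=H_*$ and $\delta(V_*)=0$. Now apply Lemma 5 with $U=V=V_*$.

If the system is linear and $H_*$ has degree $r$, then for every accumulation point $V_*$ the eigenvalues of $-A_{V_*}$ are the poles of $H_*$, with multiplicity. So the bounded sequence of ordered shifts has a single accumulation point. ∎

## 4. The SISO iteration

From now on $H$ is given by (3). For a positive measure $\nu$ on $[a,b]$, write
$$M_\nu(s)=\int\frac{d\nu(x)}{s+x}.$$
Then $H=M_\mu$, where $\mu$ has mass $\mu_l$ at $x_l$. The reproducing property of $1/(s+x)$ gives $\langle M_\nu,\phi\rangle=\int\phi\,d\nu$ for $\phi\in\mathcal H_2$.

Encode the shifts by the real Hurwitz polynomial $w(x)=\prod_i(x+\sigma_i)$. Identify $\mathbb R^n$ with $L^2(\mu)$, so that $A$ is multiplication by $x$ and $B$ is the constant function 1. The rational Krylov space is then
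$$\mathcal K_w=\{p/w:\deg p<r\}.$$
Let $G_w$ be the Galerkin model on this space.

Let $q$ be the monic orthogonal polynomial of degree $r$ for the measure $w^{-2}d\mu$. Its zeros satisfy $a<\theta_1<\dots<\theta_r<b$. Set
$$q_i=\frac q{x-\theta_i},\qquad d_i=\int\frac{q_i^2}{w^2}\,d\mu,\qquad d\nu=\frac{q^2}{w^2}\,d\mu.$$
The next lemma is classical multipoint Padé theory; see [15, Ch. 6].

**Lemma 6.** We have $G_w(s)=\sum_ic_i/(s+\theta_i)$ with all $c_i>0$, and
$$H(s)-G_w(s)=\frac{w(-s)^2}{q(-s)^2}\,M_\nu(s).\tag{6}$$

*Proof.* Let $\psi=q/w$, so that $\psi\perp\mathcal K_w$. Since $(x-\theta_i)q_i/w=\psi$, the functions $q_i/w$ are the Ritz vectors, with Ritz values $\theta_i$. Hence $c_i=(\int q_i/w\,d\mu)^2/d_i$.

Write $w=\frac{w(\theta_i)}{q_i(\theta_i)}q_i+(x-\theta_i)p$ with $\deg p<r$. Orthogonality gives
$$\int \frac{q_i}{w}\,d\mu=\frac{d_iw(\theta_i)}{q_i(\theta_i)}\ne0,$$
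so $c_i>0$.

For $s>0$ not a shift, the function
$$u_s(x)=\frac{1-\psi(x)/\psi(-s)}{s+x}$$
belongs to $\mathcal K_w$, and $(s+x)u_s-1\perp\mathcal K_w$. Thus $G_w(s)=\int u_s\,d\mu$. Using also $\int\psi u_s\,d\mu=0$, we obtain
$$H(s)-G_w(s)=\frac1{\psi(-s)}\int\frac{\psi\,d\mu}{s+x}=\frac1{\psi(-s)^2}\int\frac{\psi^2\,d\mu}{s+x}.\qquad∎$$

Because all $c_i>0$, iteration (2) is exactly the map $\Phi:\sigma\mapsto\theta$. After the first step it acts on the open convex set
$$\Omega=\{0<\sigma_1<\dots<\sigma_r\}.$$

Let $w_k$ be the polynomial of $\sigma^k$, so that $H_{k+1}=G_{w_k}$. Since $\sigma^k\in[a,b]^r$ and $G_w$ is continuous in $w$, the limit $H_*$ equals $G_w$ for an accumulation point $w$ of $(w_k)$. By Lemma 6 it has $r$ simple poles. Theorem 1(c) and continuity now show that **the shifts converge to a fixed point of $\Phi$ in $\Omega$.**

At a fixed point, $q(-s)=\pm w(s)$. So (6) gives
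$$|H-G_w|=|M_\nu|\quad\text{on the imaginary axis}.\tag{7}$$

**Lemma 7.** Everywhere on $\Omega$,
$$\frac{\partial\theta_i}{\partial\sigma_j}=\frac{2M_\nu(\sigma_j)}{d_i(\theta_i+\sigma_j)}>0.\tag{8}$$
Hence $\Phi$ preserves the componentwise order, and $D\Phi$ is nonsingular.

The sign in (8) is an instance of Markov's monotonicity theorem for zeros of orthogonal polynomials.

*Proof.* Differentiate $\int qp\,w^{-2}d\mu=0$ with respect to $\sigma_j$, keeping $p$ fixed, and then set $p=q_i$. The $q_i$ are mutually orthogonal for $w^{-2}d\mu$, so
$$d_i\frac{\partial\theta_i}{\partial\sigma_j}=-2\int\frac{d\nu}{(x-\theta_i)(x+\sigma_j)}.$$
Partial fractions and the identity $\int d\nu/(x-\theta_i)=\int qq_iw^{-2}d\mu=0$ give the formula in (8). It is positive because $n>r$ implies $\nu\neq0$. Thus $D\Phi$ is a nonsingular Cauchy matrix multiplied on both sides by positive diagonal matrices. ∎

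For $G=p/w$ of degree exactly $r$, the variations $(\dot pw-p\dot w)/w^2$ fill the tangent space
$$T_w=\{P/w^2:\deg P<2r\}.$$
Its orthogonal complement in $\mathcal H_2$ is $\beta^2\mathcal H_2$, where $\beta(s)=w(-s)/w(s)$ is a Blaschke product.

**Lemma 8** (known; see [11, 12]). A global minimizer $G_{\rm opt}\in\mathcal R_r$ exists, and every global minimizer is a fixed point of IRKA.

*Proof.* Existence of a best $\mathcal H_2$ approximant of degree at most $r$ is classical [16]. If its degree were less than $r$, the error would be orthogonal to $1/(s+x)$ for every $x>0$. The error would then vanish, contradicting $r<n$.

So $G_{\rm opt}=p/w$ has degree $r$, and $H-G_{\rm opt}\perp T_w$. Thus the error vanishes at the $2r$ zeros of $w(-s)^2$, counted with multiplicity. By (6), so does $H-G_w$. The numerator of $G_{\rm opt}-G_w$ has degree at most $2r-1$, so $G_{\rm opt}=G_w$. ∎

## 5. Proof of Theorem 2

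Define
$$P_\omega(x)=\frac{2x}{x^2+\omega^2},\qquad \ell(\omega)=\min_{a\le x\le b}\sqrt{P_\omega(x)}.$$
Since $|d\log P_\omega/d\log x|\le1$, we have $\ell^2\le P_\omega\le\kappa\ell^2$ on $[a,b]$.

**Lemma 9.** For every positive measure $\nu$ on $[a,b]$ and every real $\omega$,
$$\|M_\nu\|\,\ell(\omega)\le|M_\nu(i\omega)|\le\sqrt\kappa\,\|M_\nu\|\,\ell(\omega).$$
Also, $\|M_\nu\|_\infty\le\sqrt{2/a}\,\|M_\nu\|$.

*Proof.* Partial fractions and symmetry give
$$|M_\nu(i\omega)|^2=\iint\Big(\frac1{x+i\omega}+\frac1{y-i\omega}\Big)\frac{d\nu(x)\,d\nu(y)}{x+y}=\int P_\omega M_\nu\,d\nu.$$
Now use $\|M_\nu\|^2=\int M_\nu\,d\nu$, the bounds on $P_\omega$ above, and $P_\omega\le2/a$. ∎

By Lemma 8, (7) and Lemma 9, the optimal error satisfies the pointwise bound
$$|(H-G_{\rm opt})(i\omega)|\le\sqrt\kappa\,\varepsilon_r\,\ell(\omega).\tag{9}$$
This lets us transfer to $\mathcal H_2$ the winding-number argument familiar from uniform approximation [17].

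**Lemma 10.** Let $G\in\mathcal R_r$. Let $F$ be a stable, strictly proper rational function with at least $2r$ zeros in $\operatorname{Re}s>0$. Suppose that on the imaginary axis
$$|F|\ge\lambda\ell,\qquad |H-G-F|\le\tau\ell.$$
Then $\lambda\le\tau+\sqrt\kappa\,\varepsilon_r$.

*Proof.* Suppose not, and let $D=G_{\rm opt}-G$. By (9), there is $c<1$ such that $|D-F|\le c|F|$ on the imaginary axis. The rational function $(D-F)/F$ therefore has a finite value of modulus at most $c$ at infinity. Hence $|D-F|<|F|$ on the boundary of every sufficiently large right half-disc.

By Rouché's theorem, $D$ is not identically zero and has at least $2r$ zeros. But its numerator has degree at most $2r-1$, a contradiction. ∎

**Proof of (b).** By (6), $F=H-H_{k+1}$ has $2r$ zeros in the right half-plane. On the imaginary axis, $|F|=\varrho\,|M_\nu|$, where
$$\varrho(\omega)=\prod_i\frac{\omega^2+(\sigma_i^k)^2}{\omega^2+(\sigma_i^{k+1})^2}.$$
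The $i$th factor lies between $1$ and $(\sigma_i^k/\sigma_i^{k+1})^2$. Hence $\sup\varrho/\inf\varrho\le e^{2\Delta_k}$. Since $\|F\|\le(\sup\varrho)\|M_\nu\|$, Lemma 9 gives
$$|F|\ge(\inf\varrho)\|M_\nu\|\,\ell\ge e^{-2\Delta_k}\|F\|\,\ell.$$
Apply Lemma 10 with $G=H_{k+1}$ and $\tau=0$.

**Proof of (c).** Let $\beta$ be the Blaschke product of $w_k$. For every $\phi\in\mathcal H_2$,
$$\langle H,\beta^2\phi\rangle=\int\beta^2\phi\,d\mu=\langle M_{\beta^2\mu},\phi\rangle.$$
So the projection of $H$ onto the normal space $\beta^2\mathcal H_2$ is $F=\beta^2M_{\beta^2\mu}$. Since $H_k\in T_{w_k}$, we have the orthogonal decomposition
$$H-H_k=F+Z,\qquad Z\in T_{w_k},\qquad\|Z\|=g_k.$$
The function $F$ has $2r$ zeros in the right half-plane, and $|F|\ge\|F\|\ell$ on the axis by Lemma 9.

List each shift twice, as $\xi_1,\dots,\xi_{2r}$. The Takenaka–Malmquist functions
$$\frac{\sqrt{2\xi_j}}{s+\xi_j}\prod_{i<j}\frac{s-\xi_i}{s+\xi_i},\qquad 1\le j\le 2r,$$
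form an orthonormal basis of $T_{w_k}$. Their squared moduli on the axis are $P_\omega(\xi_j)\le\kappa\ell^2$. By Cauchy–Schwarz, $|Z|\le\sqrt{2r\kappa}\,g_k\ell$.

Theorem 1(a) and Lemma 10 now give
$$E_{k+1}\le\sqrt{E_k^2-g_k^2}=\|F\|\le\sqrt\kappa\,\varepsilon_r+\sqrt{2r\kappa}\,g_k.$$
Whenever $E_{k+1}>2\sqrt\kappa\,\varepsilon_r$, it follows that
$$E_{k+1}^2\le8r\kappa\,g_k^2\le8r\kappa\,(E_k^2-E_{k+1}^2).$$
Since $E_k$ is nonincreasing and $E_0\le\|H\|$, this proves (c).

**Proof of (d).** Suppose the initial shifts lie in $(0,a]$. The first step increases each of them, so by Lemma 7 every sequence $(\sigma_i^k)_k$ is nondecreasing. For initial shifts in $[b,\infty)$, every such sequence is nonincreasing.

In both cases $\sum_{j\ge0}\Delta_j\le r\log\kappa$. Choose $j<k$ with $\Delta_j\le(r/k)\log\kappa$. The bound follows from (b) and $E_k\le E_{j+1}$.

By order preservation, every fixed point lies between the two runs at every step. If their limits agree, the fixed point is unique. By Lemma 8 it is the unique global minimizer.

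**Proof of (a).** Convergence of the shifts and the degree of $H_*$ were established in Section 4. Since $\Delta_k\to0$, part (b) gives the $\mathcal H_2$ bound. By (7) and Lemma 9,
$$\|H-H_*\|_\infty\le\sqrt{2/a}\,\sqrt\kappa\,\varepsilon_r.$$
The $\mathcal H_\infty$ bound therefore follows from
$$\varepsilon_r\le\sqrt{2b}\;\eta_{r+1},\tag{10}$$
which we now prove.

Let $K=M_{(b+x)\mu}$, so that $(b-s)H(s)=K(s)-\mu([a,b])$. The Hankel operator of $M_\nu$ on $L^2(0,\infty)$ is $\int e_x\otimes e_x\,d\nu(x)$, where $e_x(t)=e^{-xt}$. Since $b+x\le2b$, the min–max principle gives $\eta_{r+1}(K)\le2b\,\eta_{r+1}$.

The Adamyan–Arov–Krein theorem (see [18]) provides $R\in\mathcal R_r$ and a bounded analytic function $Q$ on the left half-plane such that
$$\|K-R-Q\|_{L^\infty(i\mathbb R)}=\eta_{r+1}(K).$$
The function $G(s)=(R(s)-R(b))/(b-s)$ belongs to $\mathcal R_r$, and
$$H-G=\frac{K-R-Q}{b-s}+\frac{Q+R(b)-\mu([a,b])}{b-s}.$$
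The last term lies in the Hardy space of the left half-plane, so it is orthogonal to $\mathcal H_2$. Thus $\|H-G\|$ is at most the $L^2$ norm of the first term, which is at most $2b\,\eta_{r+1}/\sqrt{2b}$. This proves (10).

*Sharpness.* Take $r=1$, $\kappa>2$ and
$$H(s)=\frac1{s+1}+\frac t{s+\kappa}.$$
A shift $\sigma$ is fixed exactly when $\int(x-\sigma)(x+\sigma)^{-2}d\mu=0$.

For $t=(\kappa+2)^2/(9(\kappa-2))$, the shift $\sigma=2$ is fixed. The measure $\nu$ has mass $1/9$ at $1$ and mass $(\kappa-2)/9$ at $\kappa$. By (7), the error is at least $(\kappa-2)/(9\sqrt{2\kappa})$. On the other hand, $\varepsilon_1\le\|1/(s+1)\|=1/\sqrt2$. The ratio is at least $(\kappa-2)/(9\sqrt\kappa)$. This fixed point is even attracting, since (8) gives $\Phi'(2)<2/3$.

For $t=9\kappa(\kappa-2)/(\kappa+2)^2$, the shift $\sigma=\kappa/2$ is fixed. Its $\mathcal H_\infty$ error is at least $M_\nu(0)\ge(\kappa-2)^2/(\kappa+2)^2$, while $\eta_2\le t/(2\kappa)<9/(2\kappa)$. The ratio is at least $(2/9-o(1))\kappa$. ∎

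**Proof of Corollary 3.** The $\eta_i$ are the eigenvalues of the solution of $AP+PA=BB^T$, whose right side has rank one. For this equation, Beckermann and Townsend [19] prove
$$\eta_{i+j}\le4\exp\!\big(-\pi^2j/\log(4\kappa)\big)\,\eta_i.$$
Our choice of $j$ gives $\eta_{r+j+1}\le\eta_{r+1}/(2\kappa)$.

Recall that $\eta_{r+1}\le\|H-G\|_\infty$ for all $G\in\mathcal R_r$. So Theorem 2(a), at order $r+j$, gives the $\mathcal H_\infty$ claim.

Taking $G=G_{\rm opt}$ and using (7) and Lemma 9 also gives $\eta_{r+1}\le\sqrt{2/a}\,\varepsilon_r$. By Theorem 2(a) and (10), the $\mathcal H_2$ error at order $r+j$ is at most
$$\sqrt{2b\kappa}\;\eta_{r+j+1}\le\sqrt{a/2}\;\eta_{r+1}\le\varepsilon_r.\qquad∎$$

## 6. Proof of Theorem 4

Use the coordinates $z=(c,\sigma)\in(0,\infty)^r\times\Omega$ on the manifold of stable functions of degree $r$. Put
$$G(z)=\sum_i\frac{c_i}{s+\sigma_i},\qquad J(z)=\tfrac12\|H-G(z)\|^2,$$
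and let $\Psi$ be the IRKA map in these coordinates. Lemma 5(ii) says that
$$\nabla J(z)=DG(z)^*\big(G(z)-G(\Psi(z))\big).$$
Differentiating at a fixed point gives
$$\nabla^2J=W(I-D\Psi),\qquad W=DG^*DG\succ0.$$

The map $\Psi$ does not depend on $c$. So the eigenvalues of $D\Psi$ are $0$ and those of $D\Phi$. At a fixed point, the Cauchy matrix $(1/(\sigma_i+\sigma_j))$ in (8) is positive definite, and hence $D\Phi$ has positive eigenvalues.

By Sylvester's law of inertia, $\nabla^2J\succeq0$ exactly when the spectral radius of $D\Phi$ is at most 1. Likewise, $\nabla^2J\succ0$ exactly when it is less than 1. This recovers the local analysis of [3, 4].

We use the following result [20, Theorem 2]. If a $C^1$ self-map of a manifold has everywhere nonsingular derivative, then the initial points whose orbits converge to a fixed point with an eigenvalue of modulus greater than 1 form a null set. By Lemma 7, this applies to $\Phi$ on $\Omega$.

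The first step $w\mapsto\theta$ is real analytic on the connected set of real monic Hurwitz polynomials. By Lemma 7, its Jacobian determinant is not identically zero. Preimages of null sets under this step are therefore null. Since every orbit converges to a fixed point, the first assertion follows.

For the second assertion, let the system vary while $\sigma$ is held fixed. Differentiating the orthogonality relations gives
$$d_i\dot\theta_i=\sum_l\Big[\dot\mu_l\,\frac{qq_i}{w^2}(x_l)+\mu_l\dot x_l\Big(\frac{qq_i}{w^2}\Big)'(x_l)\Big].$$
The map $(\dot x,\dot\mu)\mapsto\dot\theta$ is onto. Otherwise, for some nonzero linear combination $p$ of the $q_i$, the polynomial $qp$ would have a double zero at every $x_l$. This is impossible because $\deg(qp)\le2r-1<2n$.

Thus $(\sigma,x,\mu)\mapsto\Phi(\sigma)-\sigma$ is a submersion. By the parametric form of Sard's theorem, for almost every $(x,\mu)$ the matrix $D\Phi-I$ is invertible at every fixed point.

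For such a system and almost every start, all eigenvalues of $D\Phi$ at the limit lie in $(0,1)$. The Hessian there is positive definite, and the convergence is geometric. ∎
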